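# Outer automorphisms of the groups dVₙ from the germs at one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott expressed $\operatorname{Out}(dV_n)$ in terms of $\operatorname{Out}(G_{n,n-1})$, and deduced that $\operatorname{Out}(dV)\cong\operatorname{Out}(V)\wr S_d$, by developing a theory of multidimensional transducers. We give a short proof that uses no transducers and quotes only Rubin's theorem. It applies without change to the groups $dV_{n,r}$ with $r$ roots.

## 1. Introduction

Fix $n\ge2$. The groups $dV_{n,r}$, defined in §2, include the Higman–Thompson groups $G_{n,r}=1V_{n,r}$, the groups $dV_n=dV_{n,1}$, and Brin's groups $dV=dV_2$ [4]. Put $\mathcal O_n=\operatorname{Out}(G_{n,n-1})$. Let
$$\operatorname{sig}:\mathcal O_n\to(\mathbb Z/(n-1))^\times$$
be Olukoya's reduced signature [10], which counts the cones in the image of a cone modulo $n-1$.

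**Theorem A.** *For all $d,r\ge1$ and $n\ge2$,*
$$\operatorname{Out}(dV_{n,r})\;\cong\;\Big\{(T_1,\dots,T_d)\in\mathcal O_n^{\,d}\;:\;r\prod_{i=1}^d\operatorname{sig}(T_i)=r\ \text{ in }\mathbb Z/(n-1)\Big\}\rtimes S_d,$$
*where $S_d$ permutes the coordinates. In particular,*
$$\operatorname{Out}(dV_n)\cong\Big\{T\in\mathcal O_n^{\,d}:\prod_i\operatorname{sig}(T_i)=1\Big\}\rtimes S_d,\qquad \operatorname{Out}(dV)\cong\operatorname{Out}(V)\wr S_d .$$

### Previous results

Bleak, Cameron, Maissel, Navas and Olukoya [2] described $\operatorname{Aut}(G_{n,r})$ by bi-synchronizing transducers. The case $d=1$ of Theorem A is due to them and to Olukoya [10].

The case $r=1$ is the main theorem of Elliott [6, Theorems 1.1 and 1.2]. It settled a 2012 conjecture of Barker. The only proof I know is Elliott's (see also [7, Part 4]). Besides Rubin's theorem, it has these steps:

1. Construct $d$-dimensional transducers, with minimization, composition and products.
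2. Show that the homeomorphisms normalizing $dV_n$ have synchronizing transducers.
3. Show that the cores of these transducers permute the coordinates and decompose as products.
4. Identify the factors using the characterization of $\mathcal O_n$ in [2], and determine which products occur.

### What is new

The contribution is the proof in §§2–4. It needs no transducers, no synchronization, and no theorem from [2], [6] or [10].

The main step is Proposition 4. Consider the map that prepends $0$ to one coordinate. Its germ at the all-zero point is not a product of two nontrivial Lyapunov stable germs of prefix replacements. This property survives conjugation by a normalizing homeomorphism $h$, so the conjugate also moves only one coordinate. Iterating and taking a limit shows that $h$ is locally a product. The rest of the proof is counting cones.

I have not seen the case $d,r\ge2$ of Theorem A stated before. In §5, which is not needed for Theorem A, we also recover Elliott's transducer description of $\operatorname{Aut}(dV_n)$ by a compactness argument.

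### Ideas from elsewhere

Bleak and Lanoue [3] used groups of germs to distinguish the groups $dV$. Matsumoto and Matui [8] used attracting dynamics to orient isotropy groups in dimension one. Matui's classification of products of groupoids of shifts of finite type [9, Theorem 5.12] matches the factors up to a permutation, and is a close relative of Proposition 4. Treating automorphisms of a full group as automorphisms of its groupoid of germs is standard; see [5, Proposition 3.7]. The view of the signature as an action on $\mathbb Z/(n-1)$ is attributed to Nekrashevych in the introduction of [10]. None of these results is assumed below.

## 2. Tame maps and normal maps

Let $C=\{0,\dots,n-1\}^{\mathbb N}$ and $X=C^d$, each with its uniform product measure. Everything in this section applies in particular when $d=1$.

A *word* $u$ is a $d$-tuple of finite strings, and concatenation is coordinatewise. The set $uX$ is a *cone*. The bijection $ux\mapsto vx$ from $uX$ to $vX$ is a *prefix replacement*.

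A *map* will mean a homeomorphism between open subsets of $X$. Maps are composed from right to left, wherever the composite is defined.

- A map is **tame** if it agrees with a prefix replacement near each point of its domain.
- A map $h$ is **normal** if $hgh^{-1}$ and $h^{-1}gh$ are tame for every tame $g$.

Both classes are closed under composition, inversion and restriction to open sets. Tame maps are normal.

For a nonempty clopen set $U$, let $V(U)\trianglelefteq N(U)$ be the groups of tame and of normal homeomorphisms $U\to U$. By definition, $dV_{n,r}=V(U)$ where $U$ is a union of $r$ disjoint cones. The choice of these cones does not affect the isomorphism type.

**Lemma 1.** *The number of cones in a partition of a clopen set $U$ into cones has a well-defined residue $[U]\in\mathbb Z/(n-1)$. For nonempty clopen $U$ and $U'$, there is a tame map from $U$ onto $U'$ if and only if $[U]=[U']$.*

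*Proof.* The measure of a cone is a power of $1/n$. So $[U]$ is the image of the measure of $U$ under the ring homomorphism $\mathbb Z[1/n]\to\mathbb Z/(n-1)$.

By compactness, a tame map on $U$ is a prefix replacement on each cone of some partition, so it preserves the residue. Conversely, splitting a cone into $n$ cones raises the count by $n-1$. Hence if $[U]=[U']$, the two sets have partitions into equally many cones, and we match these by prefix replacements. ∎

**Lemma 2.** *Let $h$ be a normal map with nonempty domain.*

(a) *If $h$ is tame on some nonempty open set, then $h$ is tame.*

(b) *There is a unique $s(h)\in\mathbb Z/(n-1)$ such that $[hW]=s(h)[W]$ for all clopen $W\subseteq\operatorname{dom}h$.*

(c) *Suppose that $U$ is clopen, that $s(h)[U]=[U]$, and that $x,h(x)\in U$. Then some $H\in N(U)$ agrees with $h$ near $x$.*

*Proof.* (a) Suppose $h$ is tame on the cone $uX$, and put $g(y)=uy$. Then $h=(hg^{-1}h^{-1})(hg)$, and both factors are tame.

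(b) If $B,B'\subseteq\operatorname{dom}h$ are cones, conjugating the prefix replacement $B\to B'$ gives a tame map from $hB$ onto $hB'$. So $s(h):=[hB]$ does not depend on $B$. Now sum over a partition of $W$ into cones.

(c) Choose a cone $B=uX\subseteq\operatorname{dom}h$ containing $x$, so small that $B$ and $hB$ are proper subsets of $U$. Define a tame map $a$ from $U\setminus B$ into $B$ by $a(y)=uy$. Then
$$[ha(U\setminus B)]=s(h)\,([U]-1)=[U]-s(h)=[U\setminus hB].$$
By Lemma 1 there is a tame map $b$ from $ha(U\setminus B)$ onto $U\setminus hB$. Let $H$ be $h$ on $B$ and $bha$ on $U\setminus B$. This is a homeomorphism of $U$.

The two pieces of $H$ have the form $b_iha_i$ ($i=1,2$) with $a_i,b_i$ tame. For tame $g$, the map $HgH^{-1}$ is therefore the union of the tame maps
$$b_i\,h\,(a_iga_j^{-1})\,h^{-1}\,b_j^{-1}\qquad(i,j\in\{1,2\}),$$
so it is tame. The same argument applies to $H^{-1}gH$. ∎

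By (b), $s$ is unchanged by restriction to a nonempty open set, is multiplicative, and equals $1$ on tame maps. By (a) and (c):

> $(*)$ If $g$ is tame, $U$ is clopen and $x,g(x)\in U$, then some element of $V(U)$ agrees with $g$ near $x$.

We quote one result.

**Rubin's theorem** ([11, Corollary 3.5]; see [1] for a short proof). *Let $G$ be a group of homeomorphisms of a locally compact Hausdorff space without isolated points. Suppose that for every open $W$ and $x\in W$, the closure of the orbit of $x$ under the elements of $G$ supported in $W$ contains a neighbourhood of $x$. Then every automorphism of $G$ is conjugation by a homeomorphism.*

This applies to $V(U)$. Indeed, by $(*)$ every orbit of $V(B)$ in a cone $B\subseteq U$ is dense in $B$, and elements of $V(B)$ extend by the identity to $U$.

Also by $(*)$, the normalizer of $V(U)$ in $\operatorname{Homeo}(U)$ is exactly $N(U)$. The centralizer is trivial: a nontrivial homeomorphism moves some cone off itself, so it does not commute with a nontrivial element supported in that cone. Hence
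$$\operatorname{Aut}(V(U))=N(U),\qquad \operatorname{Out}(V(U))=N(U)/V(U).\tag{1}$$

Let $Y\subset C$ be the set of sequences whose first letter is not $n-1$. It is a union of $n-1$ cones, so
$$[Y]=0,\qquad V(Y)=G_{n,n-1},\qquad \mathcal O_n=N(Y)/V(Y).$$

The homomorphism that $s$ induces on $\mathcal O_n$ is $\operatorname{sig}$. This is only a translation of the definition. In [6, 10], the signature counts the cones in the image of a core state of the transducer of $h$. For a long string $w$, the set $h(wC)$ is such an image with a prefix attached. (Those papers use right actions. Switching conventions inverts signatures, which does not affect the condition in Theorem A.)

## 3. Normal maps are locally products

Given maps $f_1,\dots,f_d$ of $C$ with nonempty domains and $\sigma\in S_d$, define the map $F=(f_1,\dots,f_d;\sigma)$ of $X$ by
$$F(x)_{\sigma(i)}=f_i(x_i).$$
When $\sigma=1$ we write $f_1\times\dots\times f_d$.

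**Lemma 3.** *$F$ is tame if and only if $\sigma=1$ and every $f_i$ is tame. $F$ is normal if and only if every $f_i$ is normal, and then $s(F)=\prod_i s(f_i)$.*

*Proof.* The prefix replacements of $X$ are exactly the products of $d$ prefix replacements of $C$. This gives the first claim.

The conjugate $F(g_1\times\dots\times g_d)F^{-1}$ is the product that has $f_ig_if_i^{-1}$ in position $\sigma(i)$, and there is a similar formula for $F^{-1}$. Every tame map is locally a product of prefix replacements, so $F$ is normal if all the $f_i$ are. For the converse, take $g_i$ tame and $g_j=\mathrm{id}$ for $j\ne i$.

Finally, if the $i$th factor of a product set is a union of $m_i$ disjoint cones, then the product is a union of $\prod_i m_i$ disjoint cones. ∎

Let $o=(0^\infty,\dots,0^\infty)\in X$.

**Proposition 4.** *A normal map $h$ defined at $o$ has the form $(f_1,\dots,f_d;\sigma)$ on some cone containing $o$.*

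*Proof.* For $p\in X$, let $\Gamma_p$ be the group of germs at $p$ of tame maps fixing $p$. Call $g\in\Gamma_p$ *stable* if $p$ has arbitrarily small open neighbourhoods $B$ with $gB\subseteq B$. Conjugation by $h$ is an isomorphism $\Gamma_o\to\Gamma_{h(o)}$, and both it and its inverse preserve stability. Write $\pi_j:X\to C$ for the coordinate projections.

*Step 1: the stable germs at $o$.* Let $t_i$ be the map that prepends $0$ to the $i$th coordinate. Its germ at $o$ is stable.

A prefix replacement fixing $o$ replaces strings of zeros by strings of zeros. So every element of $\Gamma_o$ has the form $t_1^{k_1}\cdots t_d^{k_d}$ with $k_i\in\mathbb Z$. For small $B$, this germ multiplies the measure of $\pi_iB$ by $n^{-k_i}$. Hence the exponents are unique, so that $\Gamma_o\cong\mathbb Z^d$, and a stable germ has all $k_i\ge0$.

It follows that *whenever $t_i$ is written as a product of stable germs, exactly one factor is nontrivial.*

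*Step 2: the germ $ht_ih^{-1}$ moves only one coordinate.* This germ is stable, and it is represented by a prefix replacement $g=g_1\times\dots\times g_d$. Let $\hat g_j\in\Gamma_{h(o)}$ act as $g_j$ on the $j$th coordinate and as the identity on the others.

Each $\hat g_j$ is stable: if $gB\subseteq B$, then $\hat g_j$ maps $\pi_1B\times\dots\times\pi_dB$ into itself. Since
$$t_i=(h^{-1}\hat g_1h)\cdots(h^{-1}\hat g_dh),$$
Step 1 shows that $\hat g_j$ is nontrivial for exactly one index $j$. Call this index $\sigma(i)$. For $x$ near $o$ we then have
$$h(t_ix)_j=h(x)_j\qquad\text{for all } j\ne\sigma(i).\tag{2}$$

*Step 3: pass to the limit.* Choose a cone $D=(0^mC)^d\subseteq\operatorname{dom}h$ on which (2) holds for every $i$. Since $t_iD\subseteq D$, we get $h(t_i^kx)_j=h(x)_j$ for all $x\in D$, $k\ge0$ and $j\neq\sigma(i)$.

As $k\to\infty$, the point $t_i^kx$ tends to $x$ with its $i$th coordinate replaced by $0^\infty$. By continuity, on $D$ the coordinate $h(x)_j$ does not depend on $x_i$ unless $j=\sigma(i)$.

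Since $hD$ is open, no coordinate of $h$ is constant on $D$. So $\sigma$ is onto, and hence is a permutation. Therefore $h(x)_{\sigma(i)}=f_i(x_i)$ on $D$, for continuous functions $f_i:0^mC\to C$. Each $f_i$ is injective because $h$ is, and its image $\pi_{\sigma(i)}(hD)$ is open. By compactness, $f_i$ is a homeomorphism onto that image. ∎

## 4. Proof of Theorem A

Choose a union $Z\subseteq Y^d$ of $r$ disjoint cones with $o\in Z$. By (1), $\operatorname{Out}(dV_{n,r})=N(Z)/V(Z)$.

By Lemma 3, the maps $(f_1,\dots,f_d;\sigma)$ with all $f_i\in N(Y)$ form a subgroup $N(Y)\wr S_d$ of $N(Y^d)$. Put
$$E=\{F\in N(Y)\wr S_d\;:\;s(F)\,r=r\}.$$
Since $s(F)=\prod_i s(f_i)$ does not involve $\sigma$, the quotient $E/V(Y)^d$ is the semidirect product in Theorem A. So it suffices to construct a surjective homomorphism
$$\Phi:E\to N(Z)/V(Z)$$
with kernel $V(Y)^d$.

**Definition.** For $F\in E$ we have $[FZ]=s(F)\,r=[Z]$. By Lemma 1 there is a tame map $b$ from $FZ$ onto $Z$. Let $\Phi(F)$ be the class of $bF\in N(Z)$. Two choices of $b$ differ by an element of $V(Z)$, so $\Phi$ is well defined.

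**Homomorphism.** If $b$ and $b'$ are chosen for $F$ and $F'$, then
$$(bF)(b'F')=(b\,Fb'F^{-1})\,FF',$$
and $b\,Fb'F^{-1}$ is a tame map from $FF'Z$ onto $Z$.

**Kernel.** $\Phi(F)$ is trivial exactly when $F$ is tame on $Z$. By Lemma 2(a), this means that $F$ is tame. By Lemma 3, that means $F\in V(Y)^d$.

**Surjectivity.** Let $h\in N(Z)$. By Proposition 4, $h=(f_1,\dots,f_d;\sigma)$ on a cone containing $o$. The $f_i$ are normal by Lemma 3. The points $0^\infty$ and $f_i(0^\infty)$ lie in $Y$, and $[Y]=0$. So Lemma 2(c) gives $\tilde f_i\in N(Y)$ agreeing with $f_i$ near $0^\infty$.

The map $F=(\tilde f_1,\dots,\tilde f_d;\sigma)$ agrees with $h$ near $o$. Hence
$$s(F)\,r=s(h)[Z]=[hZ]=r,$$
so $F\in E$. With $b$ chosen for $F$, the element $bFh^{-1}\in N(Z)$ agrees with $b$ near $h(o)$. It is therefore tame by Lemma 2(a), and $\Phi(F)$ is the class of $h$.

This proves the general formula. Taking $r=1$ gives the formula for $dV_n$. If also $n=2$, the signature condition is vacuous and $G_{2,1}=V$, which gives $\operatorname{Out}(dV)\cong\operatorname{Out}(V)\wr S_d$. ∎

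## 5. The transducer description

For completeness we also prove Elliott's description of $\operatorname{Aut}(dV_n)$, which for $d=1$ is due to [2].

Let $h\in\operatorname{Homeo}(X)$. For a word $u$, let $\lambda(u)$ be the coordinatewise longest common prefix of the open set $h(uX)$. Define the function $h_u:X\to X$ by
$$h(ux)=\lambda(u)\,h_u(x).$$
The distinct functions $h_u$ are the states of the minimal transducer of $h$. Reading $w$ in state $h_u$ leads to the state $h_{uw}$.

Let $\|w\|$ be the least length of a coordinate of $w$. The homeomorphism $h$ is *synchronizing* if there is $k$ such that $h_{uw}=h_w$ for all words $u,w$ with $\|w\|\ge k$. Its *core* is then the finite set $\{h_w:\|w\|\ge k\}$, which does not change when $k$ is increased.

**Theorem B** (Elliott [6]). *The group $\operatorname{Aut}(dV_n)=N(X)$ consists of the homeomorphisms $h$ such that $h$ and $h^{-1}$ are synchronizing. Two of them have the same image in $\operatorname{Out}(dV_n)$ if and only if they have the same core.*

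*Proof.* A prefix replacement defined on all of a set changes only the common prefix of that set. So for homeomorphisms $h,h'$ of $X$,
$$h'_v=h_w\iff\text{the map }h(wx)\mapsto h'(vx)\text{ is a restriction of one prefix replacement.}\tag{3}$$
Write $p_u(x)=ux$.

Suppose $h$ is normal. For each of the $dn$ words $e$ with one letter in total, the map $hp_eh^{-1}$ is tame and defined on all of $X$. By compactness there is $k$ such that each of these maps is a restriction of one prefix replacement on $h(wX)$ whenever $\|w\|\ge k$. By (3), $h_{ew}=h_w$ for all such $w$. Prepending one letter at a time gives $h_{uw}=h_w$. So $h$ is synchronizing, and likewise so is $h^{-1}$.

Conversely, if $h$ is synchronizing, then (3) shows that every $hp_uh^{-1}$ is tame. Every prefix replacement has the form $p_vp_u^{-1}$, so $hgh^{-1}$ is tame for all tame $g$. If $h^{-1}$ is also synchronizing, then $h$ is normal.

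Now let $h,h'\in N(X)$. If $h'h^{-1}$ is tame, then compactness and (3) give $h'_w=h_w$ whenever $\|w\|$ is large, so the cores agree. If the cores agree, choose $v,w$ with $h'_v=h_w$. By (3), the map $b=h'p_vp_w^{-1}h^{-1}$ is tame. On $h(vX)$ we have
$$h'h^{-1}=b\,(hp_wp_v^{-1}h^{-1}),$$
which is tame. So $h'h^{-1}\in dV_n$ by Lemma 2(a). ∎
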